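\documentclass[prx,twocolumn,nofootinbib,floatfix]{revtex4-1}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Monotonicity and Planck bounds for analog particle production by Taub-NUT black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moving mirror analog of a Taub-NUT black hole has an exactly known particle spectrum, but its dependence on the NUT parameter $l$ at finite frequencies has been inferred from plots. We derive an integral representation of the spectrum which determines this dependence analytically. For the Taub-NUT mirror, particle production decreases strictly with $|l|$ in every pair of modes. For the Kerr-Newman Taub-NUT mirror with $l^2\geq a^2+Q^2$, increasing $l$ suppresses every pair of modes if and only if it does not raise the Hawking temperature. For smaller $l$ the same criterion holds on an explicit range of frequencies. Near extremality the NUT parameter enhances the late-time emission. We also prove that every non-extremal mirror in the family approaches its thermal limit monotonically from above, with an asymptotically sharp error bound, and we determine how the extremal spectrum responds to $l$.
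\end{abstract}

\maketitle

\section{Introduction}

The Taub-NUT solution \cite{Taub,NUT} adds a gravitomagnetic charge $l$ to the Schwarzschild geometry, and is a natural setting in which to ask how a parameter other than the mass affects Hawking radiation \cite{Hawking}. The accelerated boundary correspondence makes this question tractable. It replaces the collapse by a perfect mirror moving in (1+1)-dimensional flat spacetime \cite{FD,DF}, and gives the mode-mode spectrum $N_{\omega\omega'}=|\beta_{\omega\omega'}|^2$ in closed form. This has been done for the Schwarzschild \cite{GAE}, Reissner-Nordstr\"om \cite{GoodOng}, Kerr \cite{GFL} and Kerr-Newman \cite{FooGood} black holes. Foo, Good and Mann \cite{FGM} treated the Kerr-Newman Taub-NUT (KNTN) family. They showed that the spectrum is thermal at late times, and concluded from plots at selected frequencies that the NUT parameter in general inhibits particle production.

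The closed form is the squared modulus of a confluent hypergeometric function whose three arguments are all imaginary, and neither its size nor its monotonicity is apparent. More recent work has supplied further solvable mirrors \cite{Maya,GIZ} and error bounds for the numerical evaluation of Bogoliubov integrals \cite{Hsiung}. To our knowledge, no ordering of these black hole spectra valid at all frequencies has been proved. Monotonicity in the argument is known for moduli of Whittaker and Coulomb functions \cite{Volkmer,Brune}, through a product formula of Erd\'elyi. Those results concern a real second index, whereas here that index is complex and the parameters must be varied as well.

In this paper, we rewrite the spectrum as an integral in which the Hawking temperature enters only through an elementary monotonic weight. The remaining kernel is positive on an explicit range of frequencies, and at all frequencies when $l^2\geq a^2+Q^2$. Wherever it is positive, the spectrum decreases with each of three lengths: the mass, the separation of the horizons and the inverse surface gravity. This proves the suppression reported in \cite{FGM} for the Taub-NUT mirror at every frequency. For rotating or charged black holes it replaces that statement by an exact criterion, Eq.~(\ref{Xi}), which fails near extremality. We also bound the departure from thermality throughout the non-extremal family.

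The paper is arranged as follows. In Sec.~\ref{sec:abc} we recall the mirror trajectory and obtain the representation and its sign properties. Sections~\ref{sec:tn}, \ref{sec:kntn} and \ref{sec:ext} apply them to the Taub-NUT, KNTN and extremal mirrors, and Sec.~\ref{sec:con} concludes. The Appendices contain the proofs of the integral formulae and of the Bessel function inequalities. We use natural units.

\section{Accelerated Boundary Correspondence}\label{sec:abc}

\subsection{Metric and mirror trajectory}

We take the model of \cite{FGM} without change. On the axis $\theta=0$, the KNTN metric with mass $M>0$, rotation $a$, charge $Q$ and NUT parameter $l$ reduces to $\dd s^2=-F\,\dd t^2+\dd r^2/F$, where
\begin{align}
F(r)&=\frac{(r-r_+)(r-r_-)}{r^2+b^2},\qquad b=l+a,\\
r_\pm&=M\pm\rho,\qquad \rho=\sqrt{M^2+l^2-a^2-Q^2}.
\end{align}
We take $l\geq0$ and allow $a$ to have either sign, which covers both poles. Until Sec.~\ref{sec:ext} we assume $\rho>0$. The signed inverse surface gravities are
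\begin{align}
\frac{1}{\kappa_\pm}=\pm\frac{r_\pm^2+b^2}{\rho},\qquad \frac1{\kappa_+}+\frac1{\kappa_-}=4M\equiv\frac1{\kappa_S},
\end{align}
and the Hawking temperature is $T=\kappa_+/2\pi$. Matching to a flat interior across a null shell gives the ray-tracing function
\begin{align}
f(v)=v-\frac{1}{\kappa_+}\ln|\kappa_Sv|-\frac1{\kappa_-}\ln|\kappa_S(v-4\rho)|
\end{align}
for $v<0$. The Bogoliubov coefficient is
\begin{align}\label{beta}
\beta_{\omega\omega'}=\frac1{2\pi}\sqrt{\frac{\omega'}{\omega}}\int_{-\infty}^0\dd v\,e^{-i\omega'v-i\omega f(v)},
\end{align}
with the usual infinitesimal damping as $v\to-\infty$. Here $\omega>0$ and $\omega'>0$ are the outgoing and incoming frequencies, and we write $\omega_+=\omega+\omega'$.

\subsection{Particle spectrum}

It is convenient to define the dimensionless variables
\begin{align}
\alpha&=\frac{\omega}{\kappa_+},\qquad \gamma=-\frac{\omega}{\kappa_-}\geq0,\qquad z=4\rho\,\omega_+,\\
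\nu&=\alpha-\gamma=4M\omega,\qquad \sigma=\alpha+\gamma .
\end{align}
Setting $t=-\omega_+v$ in Eq.~(\ref{beta}) and rotating the contour, we have
\begin{align}
N_{\omega\omega'}&=\frac{\omega'}{4\pi^2\omega\,\omega_+^2}\,G,\qquad G=|I|^2,\label{NG}\\
I&=\int_0^{i\infty}\dd t\;t^{i\alpha}(t+z)^{-i\gamma}e^{it},\label{I}
\end{align}
with principal branches. We regard $G$ as a function of the independent variables $(\alpha,\nu,z)$, with $\alpha\geq\nu$. When $\gamma=0$, and also in the limit $z\to\infty$, it equals
\begin{align}
P(\alpha)=e^{-\pi\alpha}|\Gamma(1+i\alpha)|^2=\frac{2\pi\alpha}{e^{2\pi\alpha}-1}.
\end{align}
Thus $G=P(\nu)$ gives the Schwarzschild spectrum $N^{\rm S}_{\omega\omega'}$ of mass $M$ \cite{GAE}, while $G=P(\alpha)$ gives
\begin{align}\label{Nth}
N^{\rm th}_{\omega\omega'}=\frac{\omega'}{2\pi\kappa_+\omega_+^2}\,\frac1{e^{2\pi\omega/\kappa_+}-1}.
\end{align}
This is the thermal Carlitz-Willey spectrum \cite{CW} multiplied by $(\omega'/\omega_+)^2$.

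Not every value of $z$ is physical. Define
\begin{align}\label{q}
q(z)=z^2-2\sigma z+\nu^2,
\end{align}
whose roots $z_\pm=(\sqrt\alpha\pm\sqrt\gamma)^2$ satisfy $z_-\leq\nu\leq z_+$. Since $\sigma=2\omega(M^2+\rho^2+b^2)/\rho$, we find $q(4\rho\omega)=-16b^2\omega^2\leq0$. Hence
\begin{align}\label{phys}
z>4\rho\omega\geq z_-
\end{align}
for every black hole and every pair of frequencies.

Let $K_{i\nu}$ be the modified Bessel function of imaginary order, which is real for positive argument. For $0<\varphi<\pi$ we introduce
\begin{align}
k(\varphi,z)&=e^{z\cot\varphi}K_{i\nu}\!\left(\frac{z}{\sin\varphi}\right),\label{k}\\
\cK(\varphi,z)&=\int_z^\infty\dd z'\,k(\varphi,z'),\qquad
\mu(\varphi,z)=-\frac{z^2\,\partial_zk}{\sin^2\varphi}.
\end{align}
In Appendix~\ref{app:rep} we prove that, for all $z>0$,
\begin{align}
G&=P(\alpha)\left[1+\frac{2\gamma}{\pi}\int_0^\pi\dd\varphi\,e^{\sigma\varphi}\,\cK(\varphi,z)\right]\label{repA}\\
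&=\int_0^\pi\dd\varphi\;\frac{e^{2\alpha\varphi}-1}{e^{2\pi\alpha}-1}\;e^{-\nu\varphi}\mu(\varphi,z).\label{repB}
\end{align}
The first form isolates the thermal part of the spectrum. In the second, the temperature appears only in the quotient of exponentials, because $\mu$ does not depend on $\alpha$.

These formulae resemble Nicholson's integral for $J_\nu^2+Y_\nu^2$ \cite{Watson} and the classical integrals for products of Whittaker functions \cite{Buchholz}. Our derivation borrows the strategy of Wilkins' proof of Nicholson's formula \cite{Wilkins}, in which both sides are shown to solve one third-order equation.

\subsection{Dependence on the parameters}

Write $K=K_{i\nu}(x)$. Appendix~\ref{app:K} shows that, whenever $x>0$ and $x(x+1)\geq\nu^2$,
\begin{gather}
K>0,\quad K'<0,\quad (xK')^2>(x^2+x-\nu^2)K^2,\label{Kineq}\\
\partial_\nu K\leq0,\qquad \partial_\nu|K'|\leq0.\label{Knu}
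\end{gather}
Suppose now that $z(z+1)\geq\nu^2$, which in physical variables reads
\begin{align}\label{cond}
4\rho^2\omega_+^2+\rho\,\omega_+\geq4M^2\omega^2 .
\end{align}
Every Bessel function in Eqs.~(\ref{repA}) and (\ref{repB}) has argument at least $z$, so these inequalities apply throughout. With $x=z/\sin\varphi$,
\begin{align}
\mu=\frac{z\,e^{z\cot\varphi}}{\sin^2\varphi}\left(-xK'-x\cos\varphi\,K\right).
\end{align}
Since $x+z^2\geq\nu^2$, we have $(x\cos\varphi)^2=x^2-z^2\leq x^2+x-\nu^2$. Equation~(\ref{Kineq}) then gives $\mu>0$.

The weight in Eq.~(\ref{repB}) decreases strictly with $\alpha$. Indeed,
\begin{align}
\partial_\alpha\ln\frac{e^{2\alpha\varphi}-1}{e^{2\pi\alpha}-1}=\frac{g(2\alpha\varphi)-g(2\alpha\pi)}{\alpha}<0,
\end{align}
because $g(u)=u/(1-e^{-u})$ is increasing. In Eq.~(\ref{repA}) at fixed $\alpha$, the factors $\gamma=\alpha-\nu$ and $e^{(2\alpha-\nu)\varphi}$ decrease strictly with $\nu$, while $\cK$ is positive and non-increasing in $\nu$. We have therefore shown that
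\begin{align}\label{mono1}
\partial_\alpha G<0,\quad\partial_\nu G<0\qquad\text{if }z(z+1)\geq\nu^2 .
\end{align}

The dependence on $z$ can be settled on the whole physical range. Let $R$ be the integral (\ref{I}) with an additional factor $1/(t+z)$, and put $\bar IR=X+iY$. Appendix~\ref{app:rep} gives $\partial_zG=2\gamma Y$, together with
\begin{align}
Y&=-\frac{P(\alpha)}{\pi}\int_0^\pi\dd\varphi\,e^{\sigma\varphi}k(\varphi,z),\label{Y}\\
z\,\partial_zY&=\left|I+\tfrac12(\nu-z)R\right|^2-\tfrac14\,q(z)|R|^2.\label{DY}
\end{align}
For $z\geq\nu$ the kernel $k$ is positive, so $Y<0$. For $z_-\leq z\leq\nu$ we have $q\leq0$, so $Y$ is non-decreasing and $Y(z)\leq Y(\nu)<0$. Hence
\begin{align}\label{mono2}
\partial_zG<0\qquad\text{if }z\geq z_-\text{ and }\gamma>0 .
\end{align}
The excluded case $\gamma=0$ is the Schwarzschild trajectory, for which $G$ does not depend on $z$.

Condition~(\ref{cond}) holds at all frequencies when $\rho\geq M$. This is the case $l^2\geq a^2+Q^2$, in which there is no inner horizon at $r>0$. When $\rho<M$, it still holds if either
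\begin{align}\label{range}
\omega'\geq\left(\frac M\rho-1\right)\omega
\quad\text{or}\quad
\omega\leq\frac{\rho}{4(a^2+Q^2-l^2)} .
\end{align}

\section{Taub-NUT Mirror}\label{sec:tn}

For $a=Q=0$ we have $\rho=\sqrt{M^2+l^2}\geq M$ and $1/\kappa_+=2(M+\rho)$, so no frequencies are excluded. At fixed mass,
\begin{align}
\partial_lG=\frac l\rho\left(2\omega\,\partial_\alpha G+4\omega_+\partial_zG\right).
\end{align}
Both terms are negative by Eqs.~(\ref{mono1}) and (\ref{mono2}). Therefore
\begin{align}\label{TN}
\partial_lN^{\rm TN}_{\omega\omega'}<0\qquad\text{for all }l,M,\omega,\omega'>0 .
\end{align}
Comparing with $l=0$, and letting $z\to\infty$ in Eq.~(\ref{mono2}), we also obtain the two-sided bound
\begin{align}\label{sandwich}
N^{\rm th}_{\omega\omega'}<N^{\rm TN}_{\omega\omega'}<N^{\rm S}_{\omega\omega'}\qquad(l>0).
\end{align}
The spectrum thus lies between two Planck forms, one at the temperature of the black hole and the other at the Schwarzschild temperature $1/8\pi M$. Because Eq.~(\ref{TN}) holds mode by mode, it passes to any particle or energy count formed by integrating $N_{\omega\omega'}$ against a fixed non-negative weight.

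In \cite{FGM} the suppression was attributed mainly to a prefactor $e^{-\pi\omega/\kappa_-}$ in the closed form. Since $\kappa_-<0$, that factor exceeds one and grows with $l$. Equation~(\ref{repB}) combines it with the hypergeometric function and the Planck factor, and shows that the net effect always has the reported sign.

\section{Kerr-Newman Taub-NUT Mirror}\label{sec:kntn}

\subsection{Approach to thermality}

Consider any non-extremal black hole with $\gamma>0$. At fixed $\omega$, only $z$ depends on $\omega'$. By Eqs.~(\ref{phys}) and (\ref{mono2}), the ratio $N_{\omega\omega'}/N^{\rm th}_{\omega\omega'}=G/P(\alpha)$ decreases strictly with $\omega'$ on the whole range $\omega'>0$, and tends to one. In particular,
\begin{align}\label{lower}
N_{\omega\omega'}>N^{\rm th}_{\omega\omega'}\qquad\text{for all }\omega,\omega'>0 .
\end{align}
Condition~(\ref{cond}) is not needed here.

The excess can be bounded explicitly. From $K_{i\nu}(x)=\int_0^\infty e^{-x\cosh u}\cos(\nu u)\,\dd u$ and $\cosh u\geq1+u^2/2$, we have $|K_{i\nu}(x)|\leq\sqrt{\pi/2x}\,e^{-x}$. It follows that
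\begin{align}\label{kbound}
|k|\leq\sqrt{\frac{\pi\sin\varphi}{2z}}\,e^{-z\tan(\varphi/2)}\leq\sqrt{\frac{\pi\varphi}{2z}}\,e^{-z\varphi/2}.
\end{align}
For $z>2\sigma$ this gives
\begin{align}\label{Lbound}
\int_0^\pi\dd\varphi\,e^{\sigma\varphi}|k|\leq\frac{\pi}{z^{1/2}(z-2\sigma)^{3/2}} .
\end{align}
Integrating over $z$ and using Eq.~(\ref{repA}), we find
\begin{align}\label{error}
0<\frac{N_{\omega\omega'}}{N^{\rm th}_{\omega\omega'}}-1\leq\frac{2\gamma}{\sigma}\left[\left(1-\frac{2\sigma}{z}\right)^{-1/2}-1\right]
\end{align}
for $z>2\sigma$. At large $\omega'$ the right-hand side behaves as
\begin{align}
\frac{2\gamma}{z}=\frac{\omega}{2\rho\,|\kappa_-|\,\omega_+}.
\end{align}
By Eq.~(\ref{Yasym}), this is also the leading term of the exact excess, so the bound is asymptotically sharp. The leading correction to the thermal spectrum is set by the surface gravity of the inner horizon.

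\subsection{Comparison of two black holes}

Take two black holes of the family, labelled 1 and 2, such that
\begin{align}\label{order}
M_2\geq M_1,\qquad\rho_2\geq\rho_1,\qquad T_2\leq T_1 .
\end{align}
Then
\begin{align}\label{compare}
N^{(2)}_{\omega\omega'}\leq N^{(1)}_{\omega\omega'}
\end{align}
at every pair of frequencies for which black hole 2 satisfies Eq.~(\ref{cond}). No condition is placed on black hole 1.

To prove this, we pass from $(\alpha_1,\nu_1,z_1)$ to $(\alpha_2,\nu_2,z_2)$ in three steps. We first raise $z$ from $z_1$ to $z_2$, which cannot increase $G$ by Eqs.~(\ref{phys}) and (\ref{mono2}). We next raise $\alpha$ to $\alpha_2$, and finally raise $\nu$ to $\nu_2$. During the last two steps $\alpha\geq\nu$ and $z_2(z_2+1)\geq\nu_2^2\geq\nu^2$, so Eq.~(\ref{mono1}) applies. This establishes Eq.~(\ref{compare}).

The condition on the temperatures is necessary. As $\omega'\to\infty$, the ratio $N^{(2)}/N^{(1)}$ tends to $P(\alpha_2)/P(\alpha_1)$, which exceeds one if $T_2>T_1$.

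Similarly, lowering $\alpha$ to $\nu$ at fixed $\nu$ and $z$ shows that
\begin{align}\label{upper}
N_{\omega\omega'}\leq N^{\rm S}_{\omega\omega'}\qquad\text{under Eq.~(\ref{cond})},
\end{align}
with strict inequality for $\gamma>0$. Equations~(\ref{lower}), (\ref{error}), (\ref{compare}) and (\ref{upper}) include the Reissner-Nordstr\"om, Kerr and Kerr-Newman mirrors of \cite{GoodOng,GFL,FooGood} as the case $l=0$.

\subsection{Suppression and enhancement}

We now fix $M$, $a$ and $Q$ and vary the NUT parameter. Using $\partial_l\rho=l/\rho$ and
\begin{align}
\frac1{\kappa_+}=2M+2\rho+\frac{2a^2+2al+Q^2}{\rho},
\end{align}
we obtain $\partial_l(1/\kappa_+)=\Xi/\rho^3$, where
\begin{align}\label{Xi}
\Xi=2(l+a)(\rho^2-al)-lQ^2 .
\end{align}
Consequently
\begin{align}\label{dl}
\partial_lG=\frac{\omega\,\Xi}{\rho^3}\,\partial_\alpha G+\frac{l}{\rho^2}\,z\,\partial_zG .
\end{align}

If $\Xi\geq0$, neither term is positive under Eq.~(\ref{cond}), and $\partial_lN_{\omega\omega'}\leq0$. The inequality is strict if $\Xi>0$.

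If $\Xi<0$, we fix $\omega$ and let $\omega'\to\infty$. By Eq.~(\ref{Lbound}), the integral in Eq.~(\ref{repA}), its $\alpha$ derivative and $z\,\partial_zG$ are all $\mathcal O(1/z)$. Hence $\partial_lG\to\omega\,\Xi\,P'(\alpha)/\rho^3>0$. For each $\omega$, the spectrum then increases with $l$ at all sufficiently large $\omega'$.

For $l^2\geq a^2+Q^2$ we thus have the complete criterion
\begin{align}\label{iff}
\partial_lN_{\omega\omega'}\leq0\ \text{ for all }\omega,\omega'
\iff\partial_lT\leq0 .
\end{align}
For $l^2<a^2+Q^2$ the same equivalence holds with the frequencies restricted by Eq.~(\ref{cond}). Equation~(\ref{compare}) gives a version for finite changes of $l$. If $l_2>l_1\geq0$ and $l_2^2\geq a^2+Q^2$, then black hole 2 emits no more than black hole 1 in every pair of modes if and only if $T_2\leq T_1$. In particular, black hole 1 may be the Kerr-Newman solution, $l_1=0$, whenever $M^2>a^2+Q^2$.

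Both signs of $\Xi$ occur. Without rotation, $\Xi=l(2M^2+2l^2-3Q^2)$, and the NUT parameter enhances the late-time emission precisely when
\begin{align}
0<l^2<\tfrac32Q^2-M^2 .
\end{align}
For any $a$, we have $\Xi\to-l(M^2+b^2)$ as $\rho\to0$. Enhancement therefore occurs in a neighbourhood of every extremal solution with $l>0$, where the NUT parameter separates the horizons and heats the black hole. It also occurs for the values $M=1$, $a=Q=0.7$ used in \cite{FGM}, since $\Xi=-0.347$ at $l=0.3$. The dependence on $l$ was plotted there at $\omega=\omega'=1$, outside the late-time regime.

\section{Extremal Kerr-Newman Taub-NUT Mirror}\label{sec:ext}

On the contour $t=iu$, the integrand of Eq.~(\ref{I}) equals $t^{i\nu}(1+z/t)^{-i\gamma}e^{it}$, and its modulus is at most $e^{-\pi\nu/2-u}$. Thus
\begin{align}\label{crude}
G\leq e^{-\pi\nu}.
\end{align}
As $\rho\to0$ at fixed frequencies, $z\to0$ and $\gamma z\to\zeta^2/4$, where
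\begin{align}
\zeta^2=16(M^2+b^2)\,\omega\omega_+>\nu^2 .
\end{align}
By dominated convergence, $I\to\int_0^{i\infty}t^{i\nu}e^{it-i\zeta^2/4t}\,\dd t$. Evaluating this integral gives
\begin{align}\label{Gext}
G_{\rm ext}&=e^{-\pi\nu}\zeta^2|K_{1+i\nu}(\zeta)|^2\nonumber\\
&=e^{-\pi\nu}\left(\zeta^2K'^2+\nu^2K^2\right),
\end{align}
where now $K=K_{i\nu}(\zeta)$. This is the extremal spectrum of \cite{FGM}. The same limit was noted for the Reissner-Nordstr\"om mirror in \cite{GoodOng}, and for the stress tensor in \cite{Balbinot}. It does not commute with $\omega'\to\infty$.

Since $\zeta>\nu$, Eqs.~(\ref{Kineq}) and (\ref{Knu}) hold at all frequencies. Together with Bessel's equation they give
\begin{align}
\partial_\zeta G_{\rm ext}&=2\zeta^2e^{-\pi\nu}KK'<0,\\
\partial_\nu\ln G_{\rm ext}&\leq-\pi+\frac{2\nu}{\zeta^2+\zeta}<2-\pi .
\end{align}
Along the extremal family at fixed $a$ and $Q$,
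\begin{align}
M^2=a^2+Q^2-l^2,\quad M^2+b^2=2a^2+2al+Q^2,
\end{align}
with $0\leq l<l_{\max}=\sqrt{a^2+Q^2}$. There are two cases.

For $a\leq0$, which includes the non-rotating case, $\nu$ decreases and $\zeta$ does not increase with $l$. The spectrum then \emph{increases} strictly with the NUT parameter at every pair of frequencies.

For $a>0$, at $l=0$ we have $\partial_l\nu=0$ and $\partial_l\zeta>0$, so the spectrum initially decreases. As $l\to l_{\max}$, we have $\partial_l\nu=-4\omega l/M\to-\infty$ while $\zeta$ and $\partial_l\zeta$ tend to finite positive values, so it eventually increases. This proves, at every pair of frequencies, the non-monotonicity found numerically in \cite{FGM}. The divergence reported there as $l\to l_{\max}$ is, however, excluded by Eq.~(\ref{crude}). The slope diverges, but $G_{\rm ext}$ tends to the finite value $\zeta^2K_1(\zeta)^2$.

Equation~(\ref{Gext}) also shows that the Schwarzschild bound (\ref{upper}) needs some restriction on the frequencies. Take $l=a=0$, $|Q|=M$ and $\omega'\to0$, so that $\zeta\to\nu$. At the turning point \cite{Balogh},
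\begin{align}
K_{i\nu}(\nu)\sim2^{1/3}\pi\,\mathrm{Ai}(0)\,\nu^{-1/3}e^{-\pi\nu/2},\qquad\nu\to\infty .
\end{align}
Hence $G_{\rm ext}/P(\nu)$ grows at least as fast as $\nu^{1/3}$. By continuity, a nearly extremal Reissner-Nordstr\"om mirror exceeds the Schwarzschild mirror of equal mass by any prescribed factor in suitable modes with $\omega'\ll\omega$, although both spectra are exponentially small there. The inhibition by electric charge seen in \cite{FooGood} therefore does not extend to all modes.

\section{Conclusion}\label{sec:con}

We have expressed the KNTN mirror spectrum as an integral with a Bessel kernel, and used its sign to order the spectra of different black holes. The NUT parameter suppresses every mode pair of the Taub-NUT mirror. With rotation or charge and $l^2\geq a^2+Q^2$, it does so exactly when it does not raise the temperature. Near extremality it enhances the late-time emission instead. Throughout the non-extremal family, the thermal spectrum is approached monotonically from above, with the error bound (\ref{error}).

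One case remains open. When $l^2<a^2+Q^2$ and $\Xi>0$, we have not determined the sign of $\partial_lN_{\omega\omega'}$ at the frequencies that violate Eq.~(\ref{cond}). These require both $\omega'<(M/\rho-1)\omega$ and $\omega>\rho/[4(a^2+Q^2-l^2)]$. The kernel $\mu$ need not be positive there, so a different argument is needed. All of our results concern the (1+1)-dimensional model, which omits greybody factors and superradiance.

\appendix

\section{Integral representations}\label{app:rep}

Throughout this Appendix, $D=z\,\partial_z$.

\subsection{A third-order equation}

Let $h=t^{i\alpha}(t+z)^{-i\gamma}e^{it}$. Differentiating under the integral gives $\partial_zI=-i\gamma R$ and $\partial_zR=-(1+i\gamma)\int h\,(t+z)^{-2}\dd t$. The total derivative
\begin{align}
\frac{\dd}{\dd t}\frac{t\,h}{t+z}=\left[i+\frac{i(\nu-z)}{t+z}+\frac{(1+i\gamma)z}{(t+z)^2}\right]h
\end{align}
integrates to zero along the contour. Hence
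\begin{align}
DI=-i\gamma zR,\qquad DR=iI+i(\nu-z)R .
\end{align}
With $Z=|R|^2$ and $\bar IR=X+iY$, it follows that
\begin{gather}
DG=2\gamma zY,\qquad DZ=2Y,\qquad DX=(z-\nu)Y,\\
DY=G+(\nu-z)X+\gamma zZ .
\end{gather}
Since $q=(\nu-z)^2-4\gamma z$, completing the square in the last equation gives Eq.~(\ref{DY}). Differentiating it instead gives
\begin{align}
(D^2+q)Y=z(\gamma Z-X),
\end{align}
and we also have $D(\gamma Z-X)=(\sigma-z)Y$. Applying $D-1$ and using $(D-1)z=zD$, we find $LY=0$, where
\begin{align}\label{L}
L=D^3-D^2+qD+2z^2-\sigma z-\nu^2 .
\end{align}

In terms of ordinary derivatives, this equation reads
\begin{align}
Y'''+\frac2zY''+\frac{q}{z^2}Y'+\frac{2z^2-\sigma z-\nu^2}{z^3}\,Y=0 .
\end{align}
The point $z=\infty$ is an irregular singularity of rank one, with distinct characteristic roots $0,\pm i$. There is therefore a basis of solutions asymptotic to the formal solutions on the positive real axis (\cite{CL}, Chap.~5). Their leading terms are $z^{-2}$ and $e^{\pm iz}z^{\mp i\sigma}$. The solutions that tend to zero thus form a one-dimensional space.

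To fix the normalisation of $Y$, we expand $1/(t+z)=1/z-t/z^2+\mathcal O(|t|^2/z^3)$ under the integral. As $z\to\infty$, we have $G\to P(\alpha)$ and $I^{-1}\int t\,h\,\dd t\to i(1+i\alpha)$. Hence
\begin{align}\label{Yasym}
Y=G\,\mathrm{Im}\frac RI=-\frac{P(\alpha)}{z^2}+\mathcal O(z^{-3}).
\end{align}

\subsection{The Bessel kernel}

Let $B=z(2D+1)$. Bessel's equation, $(x\partial_x)^2K=(x^2-\nu^2)K$, and the chain rule applied to Eq.~(\ref{k}) give
\begin{align}
(D^2-z^2+\nu^2)k&=\cot\varphi\;Bk,\label{id1}\\
\partial_\varphi k&=-(z+\cot\varphi\,D)k .\label{id2}
\end{align}
Using $Bz=z^2(2D+3)$ and $BD=(D-1)B$, we obtain
\begin{align}
-B\,\partial_\varphi k&=z^2(2D+3)k+(D-1)(D^2-z^2+\nu^2)k\nonumber\\
&=(L+\sigma B)k .
\end{align}
Equivalently,
\begin{align}\label{total}
L\left(e^{\sigma\varphi}k\right)=-\partial_\varphi\left(e^{\sigma\varphi}Bk\right).
\end{align}

To control the integrals, we write $k=e^{-z\tau}e^xK_{i\nu}(x)$, with $\tau=\tan(\varphi/2)$ and $x=z/\sin\varphi$. The large-argument expansion of $K_{i\nu}$ \cite{Watson} gives $(x\partial_x)^j[e^xK_{i\nu}(x)]=\mathcal O(x^{-1/2})$. For $z$ bounded away from zero, therefore,
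\begin{align}\label{est}
|D^jk|\leq C_j\sqrt{\frac{\sin\varphi}{z}}\,(1+z\tau)^je^{-z\tau}.
\end{align}
Together with Eq.~(\ref{id2}), this justifies each differentiation under an integral sign below. It also shows that $Bk$ vanishes at $\varphi=0$ and $\varphi=\pi$. By Eq.~(\ref{total}), the function $\Lambda(z)=\int_0^\pi e^{\sigma\varphi}k\,\dd\varphi$ satisfies $L\Lambda=0$.

We now set $\varphi=s/z$ and let $z\to\infty$. Dominated convergence, with the bound (\ref{kbound}), gives
\begin{align}
z^2\Lambda\to\int_0^\infty\dd s\,\sqrt{\frac{\pi s}{2}}\,e^{-s/2}=\pi .
\end{align}
Both $Y$ and $\Lambda$ are decaying solutions of the same equation. Comparison with Eq.~(\ref{Yasym}) yields $Y=-P(\alpha)\Lambda/\pi$, which is Eq.~(\ref{Y}). Integrating $\partial_zG=2\gamma Y$ from $z$ to infinity gives Eq.~(\ref{repA}). The order of integration may be exchanged because Eq.~(\ref{kbound}) implies $\int_0^\infty|k|\,\dd z\leq\pi$.

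\subsection{Separation of the temperature}

Differentiating Eq.~(\ref{id2}) in $\varphi$ and using Eq.~(\ref{id1}), we find
\begin{align}
(\partial_\varphi^2-\nu^2)k=\frac{(D^2+D)k}{\sin^2\varphi}=\frac{\partial_z(z^2\partial_zk)}{\sin^2\varphi}.
\end{align}
Integration from $z$ to infinity then gives
\begin{align}\label{Kmu}
(\partial_\varphi^2-\nu^2)\cK=\mu .
\end{align}
As $\varphi\to\pi$, both $\cK$ and $\partial_\varphi\cK$ tend to zero by Eqs.~(\ref{id2}) and (\ref{est}). As $\varphi\to0$, the substitution $z'=s/\varphi$ and the bound (\ref{kbound}) give
\begin{align}
\cK\to\int_0^\infty\dd s\,\sqrt{\frac{\pi}{2s}}\,e^{-s/2}=\pi .
\end{align}
In the same limit $\mu=\mathcal O(\varphi^{-3/2})$, so Eq.~(\ref{Kmu}) implies $\partial_\varphi\cK=\mathcal O(\varphi^{-1/2})$.

Let $w=e^{\sigma\varphi}-e^{-\nu\varphi}=e^{-\nu\varphi}(e^{2\alpha\varphi}-1)$. It satisfies $w(0)=0$, $w'(0)=2\alpha$ and $w''-\nu^2w=4\alpha\gamma\,e^{\sigma\varphi}$. Two integrations by parts give
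\begin{align}
4\alpha\gamma\int_0^\pi\dd\varphi\,e^{\sigma\varphi}\cK=-2\pi\alpha+\int_0^\pi\dd\varphi\,w\,\mu .
\end{align}
Substitution into Eq.~(\ref{repA}) proves Eq.~(\ref{repB}).

The limit $z\to0$ provides an independent check. The Laplace transform of $K_{i\nu}$ gives $\cK(\varphi,0)=\pi\sinh[\nu(\pi-\varphi)]/\sinh\pi\nu$. Equation~(\ref{repA}) then evaluates to $P(\nu)$, which is also the value obtained by setting $z=0$ in Eq.~(\ref{I}).

\section{Inequalities for $K_{i\nu}$}\label{app:K}

Let $\nu\geq0$ and $K=K_{i\nu}(x)$. At large $x$ we have $K\sim\sqrt{\pi/2x}\,e^{-x}$ and $K'\sim-K$. Let $(x_1,\infty)$, with $x_1\geq0$, be the largest interval of this form on which $K>0$ and $K'<0$. The function $p=\sqrt x\,e^xK$ satisfies
\begin{align}
\left(e^{-2x}p'\right)'=-\frac{\nu^2+1/4}{x^2}\,e^{-2x}p .
\end{align}
The right-hand side is negative on $(x_1,\infty)$, and $e^{-2x}p'$ vanishes at infinity. Hence $p'>0$ on this interval. Now consider the Sonin-type function
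\begin{align}
S=(xK')^2-(x^2+x-\nu^2)K^2 .
\end{align}
Bessel's equation gives
\begin{align}
S'=-K\left[2xK'+(2x+1)K\right]=-2\sqrt x\,e^{-x}Kp'<0 .
\end{align}
Since $S\to0$ at infinity, $S>0$ on $(x_1,\infty)$, and also at $x_1$ if $x_1>0$. In that case $K(x_1)>0$, so the maximality of the interval requires $K'(x_1)=0$. Then $S(x_1)>0$ implies $x_1(x_1+1)<\nu^2$. Every $x>0$ with $x(x+1)\geq\nu^2$ therefore lies in $(x_1,\infty)$, which proves Eq.~(\ref{Kineq}).

Finally, differentiating Bessel's equation in $\nu$ gives
\begin{align}
\left[x\left(K\,\partial_\nu K'-K'\partial_\nu K\right)\right]'=-\frac{2\nu K^2}{x}.
\end{align}
Integrating from $x>x_1$ to infinity, we obtain
\begin{align}
\partial_x\partial_\nu\ln K=\frac{2\nu}{xK^2}\int_x^\infty\frac{\dd x'}{x'}\,K_{i\nu}(x')^2\geq0 .
\end{align}
The leading large-$x$ behaviour of $K$ is independent of $\nu$, so $\partial_\nu\ln K\to0$ at infinity. Thus $\partial_\nu K\leq0$. The same identity shows that $|K'|/K=-\partial_x\ln K$ does not increase with $\nu$, and hence neither does $|K'|$. This proves Eq.~(\ref{Knu}).

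\end{document}
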